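\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Orthogonality in the Symmetrized Bidisc]
{Orthogonality, Closest Points and a Pythagorean Inequality
in the Symmetrized Bidisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agler, Lykova and Young proved that a complex geodesic in the symmetrized
bidisc
\[
G=\{(z+w,zw): |z|<1,\ |w|<1\}
\]
has the closest point property with respect to a flat geodesic $F$ exactly
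when it is orthogonal to $F$, and that the geodesics orthogonal to $F$
foliate $G$. We derive both theorems from the Schwarz lemma and one explicit
embedding of $G$ in the bidisc, which turns $F$ into the diagonal and a given
orthogonal geodesic into the antidiagonal. The argument also yields a
Pythagorean inequality and a formula for the distance from a point to $F$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this note is the shortest way to reach a flat geodesic from a
point of the symmetrized bidisc $G$. We write $\D$ for the open unit disc,
$\T$ for the unit circle, and $d_G$ for the Carath\'eodory distance on $G$,
which is also its Kobayashi distance \cite{AY04,Cos}. A \emph{geodesic} is the
range of a holomorphic isometry $h:\D\to G$ or, equivalently, of a holomorphic
map $h:\D\to G$ with a holomorphic left inverse \cite{JP}. The \emph{flat}
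geodesics are the discs
\[
F^\beta=\{(\beta+\bar\beta z,z):z\in\D\},\qquad \beta\in\D.
\]

The orbit $\Orb(\lambda)$ of a point $\lambda\in G$ under $\Aut G$ is either a
complex curve or a real hypersurface \cite[Theorem 1.6]{ALYchar}. Its real
tangent space at $\lambda$ therefore contains exactly one complex line, the
\emph{sharp direction} $\sharp_\lambda$. Following \cite{ALY}, we call a
geodesic $D$ \emph{orthogonal} to a flat geodesic $F$ if
$T_{\lambda_0}D=\sharp_{\lambda_0}$ at some point $\lambda_0\in D\cap F$. A
point $\lambda_0\in F$ is a \emph{closest point in $F$ to $\mu$} if
$d_G(\lambda_0,\mu)=\inf_{\lambda\in F}d_G(\lambda,\mu)$.

The main theorem of Agler, Lykova and Young \cite{ALY} says that orthogonality
can be recognized from closest points. We prove it in the following form, in
which condition (ii) is an addition to their statement.

\begin{thm}\label{main}
Let $F$ be a flat geodesic, let $D$ be any geodesic in $G$ and let
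$\lambda_0\in D\cap F$. The following are equivalent.
\begin{enumerate}[\rm (i)]
\item $T_{\lambda_0}D=\sharp_{\lambda_0}$.
\item For all $\lambda\in F$ and $\mu\in D$,
\begin{equation}\label{pyth}
\cosh 2d_G(\lambda,\mu)\ \ge\
\cosh 2d_G(\lambda,\lambda_0)\,\cosh 2d_G(\lambda_0,\mu).
\end{equation}
\item For every $\mu\in D$, $\lambda_0$ is the unique closest point in $F$ to
$\mu$.
\item For some $\mu\in D\setminus\{\lambda_0\}$, $\lambda_0$ is a closest point
in $F$ to $\mu$.
\end{enumerate}
\end{thm}

The same argument gives their foliation theorem, and with it the existence and
uniqueness of closest points (Corollary \ref{formula} below).

\begin{thm}\label{foliation}
The geodesics orthogonal to a given flat geodesic foliate $G$. In particular,
each point of $G$ lies on exactly one of them.
\end{thm}

The proof of Theorem \ref{main} in \cite[Section 7]{ALY}, the only earlier one
we know, starts from a minimizer. By \cite[Lemma 9.8]{ALYmem} a closest point
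exists and is joined to $\mu$ by a royal or purely balanced geodesic. The
Carath\'eodory extremal functions of that geodesic are identified, the distance
is differentiated along $F$, and the resulting condition is solved for the
direction of the geodesic. This rests on the classification of geodesics in
\cite{ALYmem} and on a study of hyperbolic automorphisms of $\D$.

Here we write down the minimizer at the outset, as a hyperbolic midpoint, and
verify it by comparison with the bidisc. We need neither the classification of
geodesics, nor a description of the extremal functions, nor a variational
argument. The existence and uniqueness theorems for geodesics and the equality
of the Carath\'eodory and Kobayashi distances are not used either.

Several ingredients are known, although we prove all of them below. Lemma
\ref{normal} and the discs $D_\alpha$, differently parametrized, occur in
\cite[Section 5]{ALY}; all geodesics of $G$ were described in \cite{AY06,PZ}.
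The functions $\Psi_\eta$ are unimodular multiples of the functions
$\Phi_\omega$ of Agler and Young \cite{AY04}. A pair of them is used in
\cite[Section 7]{ALY}, and the fact that such a pair embeds $G$ in $\D^2$ is
\cite[Lemma 5.1]{ALYcar}. Lemma \ref{rigid} is a special case of
\cite[Theorem 0.3]{AY06} and \cite[Theorem 4.6]{ALYmem}. Our use of midpoints
is related to an argument of Ghosh and Zwonek \cite{GZ}; see Remark
\ref{symmetry}.

\section{The hyperbolic metric, automorphisms and the sharp direction}

This section fixes notation and reduces both theorems to the case of the flat
geodesic $F^0=\{0\}\times\D$.

\subsection{The hyperbolic metric}
For $\alpha,x,y\in\D$ let
\[
b_\alpha(x)=\frac{x-\alpha}{1-\bar\alpha x},\qquad
d(x,y)=\tanh^{-1}|b_x(y)|.
\]
Thus $b_\alpha^{-1}=b_{-\alpha}$ and $d$ is the Poincar\'e distance. By
definition, $d_G(\lambda,\mu)$ is the supremum of $d(f(\lambda),f(\mu))$ over
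all holomorphic $f:G\to\D$. By the Schwarz--Pick lemma, holomorphic maps
between $\D$ and $G$, in either direction, do not increase distances. So a
holomorphic map $\D\to G$ with a holomorphic left inverse preserves them.

From
\[
\cosh 2d(x,y)=\frac{1+|b_x(y)|^2}{1-|b_x(y)|^2}
=\frac{(1+|x|^2)(1+|y|^2)-4\re \bar xy}{(1-|x|^2)(1-|y|^2)}
\]
we obtain the classical formula for a median of a hyperbolic triangle,
\begin{equation}\label{median}
\cosh 2d(x,y)+\cosh 2d(x,-y)=2\cosh 2d(x,0)\,\cosh 2d(0,y).
\end{equation}

\subsection{Automorphisms and the sharp direction}
Let $\pi(z,w)=(z+w,zw)$. Each $b\in\Aut\D$ induces an automorphism $\gamma_b$
of $G$ by $\gamma_b(\pi(z,w))=\pi(b(z),b(w))$.

\begin{lem}\label{normal}
Every flat geodesic is the image of $F^0$ under an automorphism of $G$, and
$\sharp_\lambda=\C\times\{0\}$ for every $\lambda\in F^0$.
\end{lem}

\begin{proof}
Let $a,p\in\D$. On writing $(0,p)=\pi(\zeta,-\zeta)$, where $\zeta^2=-p$, we
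find that
\begin{equation}\label{orbit}
\gamma_{b_{-a}}(0,p)=
\left(\frac{2(a+\bar ap)}{1+\bar a^2p},\ \frac{p+a^2}{1+\bar a^2p}\right).
\end{equation}
This point is $(\beta+\bar\beta z,z)$, with $\beta=2a/(1+|a|^2)$ and
$z=b_{-a^2}(p)$. Hence $\gamma_{b_{-a}}(F^0)=F^\beta$, and every $\beta\in\D$
arises from some $a$.

As a function of $a$, the point \eqref{orbit} moves in $\Orb(0,p)$, and its
real derivative at $a=0$ is $c\mapsto(2(c+\bar cp),0)$. Since $|p|<1$, this
real-linear map is injective, so its range is the complex line
$\C\times\{0\}$. That line is therefore tangent to the orbit.
\end{proof}

An automorphism of $G$ preserves $d_G$ and the class of geodesics. It also
preserves sharp directions, because it maps each orbit onto itself and its
derivative is complex linear. It therefore suffices to prove Theorems
\ref{main} and \ref{foliation} for $F=F^0$.

\section{A family of geodesics and an embedding of $G$ in the bidisc}

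In this section we cover $G$ by explicit discs which cross $F^0$ in the sharp
direction, and then straighten $F^0$ and any one of these discs at the same
time.

\subsection{The discs $D_\alpha$}
For $\alpha\in\D$ define $k_\alpha:\D\to G$ by
\begin{equation}\label{defk}
k_\alpha(\zeta)=\pi\big(b_{-\alpha}(\zeta),b_\alpha(\zeta)\big)
=\left(\frac{2(1-|\alpha|^2)\zeta}{1-\bar\alpha^2\zeta^2},\
\frac{\zeta^2-\alpha^2}{1-\bar\alpha^2\zeta^2}\right),
\end{equation}
and let $D_\alpha=k_\alpha(\D)$. The map $k_\alpha$ depends only on $\alpha^2$.
We have $k_\alpha(0)=(0,-\alpha^2)\in F^0$ and
$k_\alpha'(0)=(2(1-|\alpha|^2),0)$, so by Lemma \ref{normal}
\begin{equation}\label{tangent}
T_{k_\alpha(0)}D_\alpha=\sharp_{k_\alpha(0)}.
\end{equation}

\begin{lem}\label{cover}
Let $z,w\in\D$, let $\alpha$ be the hyperbolic midpoint of $z$ and $-w$, and
let $\zeta=b_\alpha(z)$. Then $\pi(z,w)=k_\alpha(\zeta)$. In particular, the
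discs $D_\alpha$ cover $G$.
\end{lem}

\begin{proof}
The midpoint of $b_\alpha(z)$ and $b_\alpha(-w)$ is $b_\alpha(\alpha)=0$, so
$b_\alpha(-w)=-\zeta$. Thus $z=b_{-\alpha}(\zeta)$ and
$w=-b_{-\alpha}(-\zeta)=b_\alpha(\zeta)$.
\end{proof}

\subsection{The diagonal and the antidiagonal}

\begin{prop}\label{embed}
For each $\alpha\in\D$ there exist an injective holomorphic map
$L=(L_1,L_2):G\to\D^2$ and $m\in\Aut\D$ such that
\[
L(0,p)=(m(p),m(p))\quad\text{and}\quad L(k_\alpha(\zeta))=(\zeta,-\zeta)
\qquad\text{for all } p,\zeta\in\D.
\]
In particular, $k_\alpha$ has the left inverse $L_1$, and $D_\alpha$ is a
geodesic.
\end{prop}

\begin{proof}
For $\eta\in\T$ let
\[
\Psi_\eta(s,p)=\frac{2p+\eta s}{2+\bar\eta s}.
\]
This function maps $G$ into $\D$, since for $(s,p)=\pi(z,w)\in G$,
\[
|2+\bar\eta s|^2-|2p+\eta s|^2
=2(1-|z|^2)|\eta+w|^2+2(1-|w|^2)|\eta+z|^2>0.
\]
Write $\alpha=r\omega$ with $r=|\alpha|$ and $\omega\in\T$. For
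$\eta=\pm\omega$ we have $\alpha^2=r^2\eta^2$, and \eqref{defk} gives
\[
\Psi_\eta(k_\alpha(\zeta))
=\frac{\zeta^2+(1-r^2)\eta\zeta-r^2\eta^2}
      {1+(1-r^2)\bar\eta\zeta-r^2\bar\eta^2\zeta^2}
=\frac{(\zeta+\eta)(\zeta-r^2\eta)}{(1+\bar\eta\zeta)(1-r^2\bar\eta\zeta)}
=b_{\alpha^2}(\eta\zeta).
\]
Also $\Psi_\eta(0,p)=p$. The required identities therefore hold with
\[
m=\bar\omega\, b_{-\alpha^2},\qquad
L=(m\circ\Psi_\omega,\ m\circ\Psi_{-\omega}).
\]

To see that $L$ is injective, let $u=\Psi_\omega(s,p)$ and
$v=\Psi_{-\omega}(s,p)$. Subtracting $2p-\omega s=v(2-\bar\omega s)$ from
$2p+\omega s=u(2+\bar\omega s)$ gives
\[
\big(2\omega-\bar\omega(u+v)\big)s=2(u-v).
\]
As $|u+v|<2$, the pair $(u,v)$ determines $s$, and then $p$.
\end{proof}

The embedding has two consequences. The first is metric.

\begin{lem}\label{closest}
Let $\alpha\in\D$ and $\lambda_0=k_\alpha(0)$. Inequality \eqref{pyth} holds
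for all $\lambda\in F^0$ and $\mu\in D_\alpha$. Hence $\lambda_0$ is the unique
closest point in $F^0$ to every $\mu\in D_\alpha$.
\end{lem}

\begin{proof}
Let $\mu=k_\alpha(\zeta)$. By Proposition \ref{embed},
\[
L(\lambda_0)=(0,0),\qquad L(\mu)=(\zeta,-\zeta),\qquad L(\lambda)=(x,x)
\]
for some $x\in\D$. The same proposition shows that $L_1$ is an isometry on each
of $F^0$ and $D_\alpha$, so $d_G(\lambda,\lambda_0)=d(x,0)$ and
$d_G(\lambda_0,\mu)=d(0,\zeta)$. Since $L_1$ and $L_2$ do not increase
distances, $d_G(\lambda,\mu)$ is at least as large as both $d(x,\zeta)$ and
$d(x,-\zeta)$. Now \eqref{median} gives \eqref{pyth}. If
$\lambda\ne\lambda_0$, the first factor on the right of \eqref{pyth} exceeds
$1$, and so $d_G(\lambda,\mu)>d_G(\lambda_0,\mu)$.
\end{proof}

The second allows us to recognize $D_\alpha$ among all geodesics.

\begin{lem}\label{rigid}
Let $D$ be a geodesic through $\lambda_0=k_\alpha(0)$. If $D$ contains a second
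point of $D_\alpha$, or if $T_{\lambda_0}D=T_{\lambda_0}D_\alpha$, then
$D=D_\alpha$.
\end{lem}

\begin{proof}
Write $D=h(\D)$, where $h(0)=\lambda_0$ and $h$ has a holomorphic left inverse
$C$. By hypothesis there is a $c\neq0$ such that either
$h(\zeta_1)=k_\alpha(c\zeta_1)$ for some $\zeta_1\ne0$, or
$h'(0)=c\,k_\alpha'(0)$. The Schwarz lemma gives $|c|\le1$ when applied to
$L_1\circ h$, and $|c|\ge1$ when applied to $C\circ k_\alpha$. After composing
$h$ with a rotation we may assume that $c=1$.

Then $L_1\circ h$ and $-L_2\circ h$ are self-maps of $\D$ which fix $0$ and
either fix $\zeta_1$ or have derivative $1$ at $0$. By the Schwarz lemma both
are the identity. Thus $L\circ h=L\circ k_\alpha$, and $h=k_\alpha$ because $L$
is injective.
\end{proof}

\section{Orthogonality and the closest point property in $G$}

We can now prove the theorems stated in the introduction. In both proofs we
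take $F=F^0$, as Section 2 permits.

\subsection{The closest point property}

\begin{proof}[Proof of Theorem \ref{main}]
(i)$\Rightarrow$(ii). Choose $\alpha$ such that $\lambda_0=(0,-\alpha^2)$. By
\eqref{tangent} and Lemma \ref{rigid}, $D=D_\alpha$, and Lemma \ref{closest}
applies.

(ii)$\Rightarrow$(iii) is the last step in the proof of Lemma \ref{closest},
and (iii)$\Rightarrow$(iv) is trivial.

(iv)$\Rightarrow$(i). By Lemma \ref{cover}, $\mu$ lies on some $D_\alpha$. By
Lemma \ref{closest}, the only closest point in $F^0$ to $\mu$ is $k_\alpha(0)$,
so $\lambda_0=k_\alpha(0)$. Thus $D$ and $D_\alpha$ share the distinct points
$\lambda_0$ and $\mu$. Lemma \ref{rigid} gives $D=D_\alpha$, and (i) follows
from \eqref{tangent}.
\end{proof}

\subsection{The foliation and the distance to a flat geodesic}

\begin{proof}[Proof of Theorem \ref{foliation}]
By \eqref{tangent}, Proposition \ref{embed} and Lemma \ref{rigid}, the
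geodesics orthogonal to $F^0$ are precisely the $D_\alpha$. They cover $G$ by
Lemma \ref{cover}. If $\mu\in D_\alpha\cap D_{\alpha'}$, then $(0,-\alpha^2)$
and $(0,-\alpha'^2)$ are both the unique closest point in $F^0$ to $\mu$, so
$\alpha^2=\alpha'^2$ and $k_\alpha=k_{\alpha'}$.

Hence $(\alpha^2,\zeta)\mapsto k_\alpha(\zeta)$ is a bijection of $\D^2$ onto
$G$. It is continuous by \eqref{defk}, and so it is a homeomorphism by
invariance of domain. It carries the discs $\{\alpha^2\}\times\D$ onto the
geodesics orthogonal to $F^0$.
\end{proof}

\begin{corollary}\label{formula}
Every $\mu\in G$ has a unique closest point in every flat geodesic. If
$\mu=\pi(z,w)$, the closest point in $F^0$ is $(0,-\alpha^2)$, where $\alpha$
is the hyperbolic midpoint of $z$ and $-w$, and
\[
\min_{\lambda\in F^0}d_G(\lambda,\mu)=\tfrac12\,d(z,-w).
\]
\end{corollary}

\begin{proof}
Combine Lemmas \ref{normal}, \ref{cover} and \ref{closest}. The minimum is
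$d(0,b_\alpha(z))=d(\alpha,z)$.
\end{proof}

\begin{remark}\label{symmetry}
A symmetry explains the appearance of midpoints. The involution
$\iota(s,p)=(-s,p)$ of $G$ fixes $F^0$ pointwise and sends
$\mu=k_\alpha(\zeta)$ to $k_\alpha(-\zeta)$. So for $\lambda\in F^0$,
\[
2d_G(\lambda,\mu)=d_G(\mu,\lambda)+d_G(\lambda,\iota(\mu))
\ge d_G(\mu,\iota(\mu))=2d_G(k_\alpha(0),\mu).
\]
The closest point is thus halfway between $\mu$ and its mirror image. Ghosh and
Zwonek \cite[Section 2]{GZ} use the midpoint of a point and its image to show
that a holomorphic involution of a Lempert domain with unique geodesics has a
fixed point.
\end{remark}

\end{document}
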